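\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Vv}{\mathcal V}
\newcommand{\Yy}{\mathcal Y}
\newcommand{\Nn}{\mathcal N}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Smooth boundaries for open symplectic polydisks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every open polydisk in $\R^{2n}$ is symplectomorphic to the interior of a compact domain with $C^\infty$ boundary. More generally, corners whose faces generate commuting circle actions can be removed without changing the symplectic type of the interior. This answers, for these domains, the question of which open symplectic manifolds admit a smooth boundary. We also show that in dimension four no smooth boundary of an open polydisk is of contact type.
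\end{abstract}

\maketitle

\section{Introduction}

The interior of a symplectic domain can retain a good deal of information about the boundary. One instance of this is a theorem of Cieliebak, Floer, Hofer and Wysocki, which we state in a special case.

\begin{Theorem}[\cite{cfhw}]
Consider two compact domains in $\R^{2n}$ whose boundaries are smooth, transverse to the radial vector field, and nondegenerate. If their interiors are symplectomorphic, then their boundaries have the same action spectrum.
\end{Theorem}

This result belongs to a program, begun by Eliashberg and Hofer in \cite{eh1,eh2}, which asks to what extent an open symplectic manifold has a well-defined boundary. The existence half of their problem is the following.

\begin{Question}\label{q}
Which open symplectic manifolds are symplectomorphic to the interior of a compact symplectic manifold with smooth boundary?
\end{Question}

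We call such manifolds \textbf{smoothable}. Cristofaro-Gardiner and Hind proved in \cite{ch} that there are bounded open subsets of $\R^4$, diffeomorphic to a ball, which are not smoothable. So the interior can detect a sufficiently rough boundary. Here we ask whether it can detect a corner.

\subsection{Polydisks}
The basic test case is the open polydisk
$$
P(a_1,\dots,a_n)=\{z\in\C^n \colon \pi|z_i|^2<a_i \text{ for all } i\},\qquad n\ge 2,
$$
for which, to our knowledge, Question \ref{q} was open. There is a reason to expect a negative answer. Rounding the corner of $P(a,b)$ creates closed characteristics with action close to $ja+lb$ for positive integers $j,l$. These actions are invariants of the open set, and the orbits which carry them all collapse onto the corner as the rounding is undone. Nevertheless, the answer is positive.

\begin{Theorem}\label{polydisk}
For every $n$ and all $a_1,\dots,a_n>0$ there is a compact domain $W\subset\R^{2n}$ with $C^\infty$ boundary whose interior is symplectomorphic to $P(a_1,\dots,a_n)$. It can be chosen to agree with the closed polydisk outside any given neighborhood of the corners.
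\end{Theorem}

In dimension four the expectation above is correct if one asks for a boundary of contact type.

\begin{Theorem}\label{contact}
No compact symplectic four-manifold with smooth boundary of contact type has interior symplectomorphic to $P(a,b)$.
\end{Theorem}

The idea behind Theorem \ref{polydisk} is easiest to see for $n=2$. Put $r=\pi|z_1|^2-a_1$ and $s=\pi|z_2|^2-a_2-r$, and complete these to action-angle coordinates, with $t$ conjugate to $r$. Near its corner the polydisk is $\{r<-s_+\}$, where $s_+=\max(s,0)$. \textit{The interior of a domain $\{r<G(t,s)\}$ only sees the average of $G$ over $t$. We may therefore push the kink at $s=0$ into a short interval of values of $t$. On that interval we add to $G$ a function whose graph is vertical to infinite order at $s=0$, and on another interval we subtract its mirror image. The new function is less regular than the old one, but its graph is a smooth hypersurface.}

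This uses one circle symmetry and destroys another. For $n>2$ we will remove the corners in $n-1$ stages, taking care at each stage to keep the symmetries needed for the later ones.

\subsection{Periodic corners}
The argument applies to the following class of domains.

\begin{Definition}\label{periodic}
A compact subset $X$ of a symplectic manifold is a \textbf{domain with periodic corners} if $X=\{x_1\le0,\dots,x_N\le0\}$ for Poisson commuting smooth functions $x_i$, defined near $X$, such that:
\begin{enumerate}
\item at each point of $X$, the differentials of those $x_i$ which vanish there are linearly independent;
\item the Hamiltonian flow of $x_i$ is $1$-periodic near $X\cap\{x_i=0\}$.
\end{enumerate}
Its \textbf{corner locus} consists of the points of $X$ where at least two of the $x_i$ vanish.
\end{Definition}

The period in (2) need not be minimal.

\begin{Theorem}\label{corners}
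Let $X$ be a domain with periodic corners. For every neighborhood of its corner locus there is a compact domain $W$ with $C^\infty$ boundary which agrees with $X$ outside this neighborhood and whose interior is symplectomorphic to that of $X$.
\end{Theorem}

\begin{Example}
The functions $x_i=\pi|z_i|^2-a_i$ satisfy Definition \ref{periodic}. So Theorem \ref{corners} implies Theorem \ref{polydisk}.
\end{Example}

\begin{Example}
Let $X_1,\dots,X_N$ be Liouville domains with periodic Reeb flows, such as balls, rational ellipsoids or codisk bundles of round spheres. Near $\partial X_i$ let $x_i=T_i(\varrho_i-1)$, where $\varrho_i$ is the Liouville coordinate and $T_i$ is a common period, and extend $x_i$ to be negative inside. Then $X_1\times\dots\times X_N$ has periodic corners, and its interior is smoothable.
\end{Example}

\begin{Example}
Let $\mu(z)=(\pi|z_1|^2,\dots,\pi|z_n|^2)$. Suppose that $\Omega$ is a compact simple polytope cut out of $\R^n_{\ge0}$ by irredundant inequalities $\langle v_i,\cdot\rangle\le c_i$ with $v_i\in\Z^n$. Then $\mu^{-1}(\Omega)$ has periodic corners, with $x_i=\langle v_i,\mu\rangle-c_i$.
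\end{Example}

\subsection{Toric domains in dimension four}
For $n=2$ the sides of $\Omega$ need not be straight or rational, and the corners need not be convex.

\begin{Theorem}\label{toric}
Let $X=\mu^{-1}(\Omega)\subset\C^2$ be a compact toric domain whose boundary is smooth away from finitely many tori $\mu^{-1}(p)$ with $p\in\R^2_{>0}$. Suppose that near each such $p$ the boundary of $\Omega$ consists of two smooth arcs which leave $p$ in different directions. Then the interior of $X$ is symplectomorphic to the interior of a compact domain in $\C^2$ with $C^\infty$ boundary.
\end{Theorem}

\begin{Remark}
We do not give a complete answer to Question \ref{q}. In particular, we do not know whether the interior of an arbitrary compact symplectic manifold with corners is smoothable. Nor do we know whether Theorem \ref{contact} holds for $n>2$.
\end{Remark}

\subsection{Related Works}
The closest precedent is Cieliebak's paper \cite{ci}, in which plugs are used to change the characteristic flow of a smooth boundary while the interior is preserved. Earlier examples of different boundaries for the same interior are in \cite{eh2}. The cancellation of a modification against its mirror image goes back to Wilson \cite{wi}. For Hamiltonian plugs of this kind see Ginzburg \cite{gi} and Geiges, R\"ottgen and Zehmisch \cite{grz}. The purpose of those plugs is to alter the dynamics, whereas ours serves to absorb a singularity. Lemma \ref{move} below is a variant of a standard exhaustion argument; compare \cite{pv}.

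Some domains with corners were already known to be smoothable because their interiors turn out to be balls or ellipsoids. This is the case for certain Lagrangian products; see \cite{tr,lms}. By Theorem \ref{contact}, no identification of this sort is available for $P(a,b)$. The proof of that theorem is a short deduction from results of Hutchings \cite{hu} and of Cristofaro-Gardiner and Mazzucchelli \cite{cm}.

\section{Moves and symmetric functions}

Let $Z$ be a symplectic manifold. We write $X_f$ for the Hamiltonian vector field of $f$ and set $\{f,g\}=X_fg$.

\subsection{Moves}
Our symplectomorphisms will be extracted from families of Hamiltonian diffeomorphisms which need not converge.

\begin{Definition}\label{defmove}
Open sets $U,U'\subset Z$ \textbf{differ by a move} if there are an open set $O$, a compact set $A\subset O$ and continuous functions $F,F'\colon O\to\R$ with the following properties.
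\begin{enumerate}
\item[(M1)] $U\setminus A=U'\setminus A$, \ $U\cap O=\{F<0\}$ \ and \ $U'\cap O=\{F'<0\}$.
\item[(M2)] There is a smooth family of time-dependent Hamiltonians supported in $A$, indexed by $\tau\in[\tau_0,\infty)$, whose time-one maps $\Psi_\tau$ satisfy $F'\circ\Psi_\tau\to F$ uniformly on $A$ as $\tau\to\infty$.
\end{enumerate}
\end{Definition}

\begin{Lemma}\label{move}
Open sets which differ by a move are symplectomorphic.
\end{Lemma}

\begin{proof}
The path $\tau\mapsto\Psi_\tau$ is itself generated by a Hamiltonian $H_\tau$. We claim that it has the following property.
\begin{itemize}
\item[($*$)] For each compact $K\subset U$ there is a compact $K'\subset U'$ with $\Psi_\tau(K)\subset K'$ for all large $\tau$. The same holds for $\Psi_\tau^{-1}$ with $U$ and $U'$ exchanged.
\end{itemize}
Indeed, if $F\le-2\epsilon<0$ on $K\cap A$, then $\Psi_\tau(K\cap A)\subset A\cap\{F'\le-\epsilon\}$ for large $\tau$. The closure of $K\setminus A$ is fixed pointwise by $\Psi_\tau$, and so it is a compact subset of $U'$. The argument for the inverses is the same.

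Given $K$, choose $K'$ and $\tau_1$ so that $\Psi_\tau(K)\subset K'$ for $\tau\ge\tau_1$. Let $\chi\in C_c^\infty(U')$ equal $1$ near $K'$, and let $\Lambda_\tau$ be the flow of $\chi H_\tau$ with $\Lambda_{\tau_1}=\mathrm{id}$. For $\tau\geq\tau_1$ the Hamiltonian path $\Lambda_\tau^{-1}\Psi_\tau$ is equal to $\Psi_{\tau_1}$ on $K$. It still satisfies ($*$), because $\Lambda_\tau$ preserves every set containing $\supp\chi$. We say that it is obtained by freezing $\Psi_\tau$ on $K$ at time $\tau_1$.

Now fix exhaustions of $U$ and $U'$ by compact sets $K_j$ and $K'_j$. Put $\Psi^0=\Psi$ and $L_0=\emptyset$. Inductively, choose a compact set $L_j\subset U$ whose interior contains $L_{j-1}$, $K_j$ and $(\Psi^{j-1}_\tau)^{-1}(K'_j)$ for all large $\tau$. Obtain $\Psi^j$ by freezing $\Psi^{j-1}$ on $L_j$ at a sufficiently large time. Then $\Psi^j_\tau|_{L_j}$ is independent of $\tau$ and extends $\Psi^{j-1}_\tau|_{L_{j-1}}$. Its image lies in $U'$ and contains $K'_j$. The union of these maps is a symplectomorphism $U\to U'$.
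\end{proof}

\subsection{Symmetric functions}\label{setting}
From now on we fix $\eta>0$ and Poisson commuting functions $x_1,\dots,x_N$ on $Z$, with complete flows, such that:
\begin{enumerate}
\item[(X1)] the flow of $x_i$ is $1$-periodic on $\{|x_i|<\eta\}$;
\item[(X2)] at each point, the $dx_i$ with $|x_i|<\eta$ are linearly independent.
\end{enumerate}
For a set of indices $I$, the differences $x_i-x_j$ with $i,j\in I$ generate an action of a torus $T_I$ on $\{|x_i|<\eta \text{ for all } i\in I\}$. This action preserves all the functions $x_l$. Set
$$
\Vv_I=\Span\{dx_i-dx_j\colon i,j\in I\},\qquad m_k=\max_{i\ge k}x_i,\qquad I_k(z)=\{i\ge k\colon x_i(z)=m_k(z)\}.
$$
Fix $k<N$ and define
$$
E=m_{k+1}-x_k,\qquad J(z)=\{k\}\cup I_{k+1}(z),\qquad Z_k=\{|x_k|<\eta,\ |m_{k+1}|<\eta\}.
$$
Thus $m_k=x_k+E_+$. Note that $J(z')\subset J(z)$ for $z'$ near $z$, and that $J(z)=I_k(z)$ when $E(z)=0$.

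The \textbf{leaf} through $z\in Z_k$ is the compact orbit $T_{J(z)}\cdot z$. Both $E$ and $J$ are constant on it, so the leaves partition $Z_k$. A union of leaves is called \textbf{saturated}. Every sufficiently small $T_{J(z)}$-invariant neighborhood of the leaf through $z$ is saturated.

\begin{Definition}
A smooth function $f$ on an open subset of $Z_k$ is \textbf{symmetric} if, for each $i>k$, the bracket $\{f,x_i-x_k\}$ vanishes near the set $\{x_i=m_{k+1}\}$. If $f$ depends on parameters, we require the bracket to vanish near the product of this set with the parameter space.
\end{Definition}

On a saturated open set, this says that $f$ is $T_{J(z)}$-invariant near the leaf through each point $z$. By the chain rule, symmetry is preserved when we form smooth functions of symmetric functions, substitute a symmetric function for a parameter, or solve for a parameter by the implicit function theorem. It is also preserved when we differentiate in a parameter or integrate it over a compact interval.

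\begin{Lemma}\label{sym}
\begin{enumerate}
\item If a compact subset of $Z_k$ is covered by saturated open sets, then near it there is a finite partition of unity by symmetric functions, each compactly supported in one of these sets.
\item Let $\psi_u$ be the flow of a time-dependent symmetric Hamiltonian with compact support in $Z_k$. Then $\psi_u$ preserves $E$ and $J$, and for $i\in J(z)$ we have $(x_i-x_k)\circ\psi_u=x_i-x_k$ near $z$. It maps leaves onto leaves, and $f\circ\psi_u^{\pm1}$ is a symmetric family whenever $f$ is symmetric.
\item There is a smooth family of symmetric functions $E_\tau$ converging uniformly to $E$ with the following property. If $f$ is a symmetric family, then on any compact set of points and parameters $\{f,E_\tau\}=0$ for all large $\tau$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) A $T_{J(z)}$-invariant bump function supported close enough to the leaf through $z$ is symmetric. The usual construction now applies.

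(2) Near $z$ the Hamiltonian commutes with $x_i-x_k$ for $i\in J(z)$, while the other $x_i$ with $i>k$ stay below $m_{k+1}$. Hence $E$ and $J$ are locally constant, and so constant, along trajectories. It follows that the functions $x_i-x_k$ with $i\in J(z)$ are conserved in a neighborhood of any compact piece of the trajectory of $z$. The remaining assertions follow because $\psi_u$ is symplectic.

(3) Let $M_\tau$ be the convolution of $\max\colon\R^{N-k}\to\R$ with a mollifier supported in the ball of radius $1/\tau$. Put $E_\tau=M_\tau(x_{k+1},\dots,x_N)-x_k$. The partial derivatives $c_i$ of $M_\tau$ sum to one, so $dE_\tau=\sum c_i(dx_i-dx_k)$. Moreover, $c_i=0$ unless $x_i\ge m_{k+1}-2/\tau$. By compactness, $\{f,x_i-x_k\}$ vanishes on the latter set once $\tau$ is large.
\end{proof}

\subsection{Tame functions}
The next definition describes the singularities which remain at the $k$th stage of the construction.

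\begin{Definition}
Let $1\le k\le N$. A function $F\colon Z\to\R$ is \textbf{$k$-tame} if $F(z)=Q(z,m_k(z))$ for a continuous function $Q(z,s)$ on $Z\times\R$ with the following property. For each zero $z$ of $F$, the function $Q$ is smooth near $(z,m_k(z))$ and at least one of these conditions holds.
\begin{enumerate}
\item[(T1)] Near $(z,m_k(z))$ we have $\partial_sQ=0$ and $d_zQ\ne0$.
\item[(T2)] $|m_k(z)|<\eta$ and, with $I=I_k(z)$, the function $Q$ is $T_I$-invariant near $(T_I\cdot z)\times\{m_k(z)\}$. Moreover, for $i\in I$ the differential of $Q(\cdot,x_i(\cdot))$ at $z$ does not lie in $\Vv_I$.
\end{enumerate}
\end{Definition}

The last requirement does not depend on the choice of $i\in I$. Since $m_N=x_N$, an $N$-tame function is smooth near its zero set and has $0$ as a regular value.

\section{The Proof of Theorem \ref{corners}}

The theorem is proved by induction, using the following result.

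\begin{Proposition}\label{step}
Let $F$ be $k$-tame with $k<N$, and suppose that $\Sigma=\{F=0\}\cap\{E=0\}$ is compact. Then there is a $(k+1)$-tame function $F'$, equal to $F$ outside a compact subset of $Z_k$, such that $\{F<0\}$ and $\{F'<0\}$ are related by two moves.
\end{Proposition}

To deduce Theorem \ref{corners}, let $Z$ be the part of a fixed compact neighborhood of $X$ on which $m_1<\eta$. For small $\eta$ this is an open neighborhood of $X$, the flows of the $x_i$ are complete on it, and (X1) and (X2) hold. In addition, all the sets $Z_k$ lie in the given neighborhood of the corner locus. The function $m_1$ is $1$-tame, with $Q(z,s)=s$, because (X2) implies (T2). Its zero set is compact, and this remains true after a compactly supported change. Applying the proposition $N-1$ times we obtain an $N$-tame function $\widehat F$. Then $W=\{\widehat F\le0\}$ is a compact domain with smooth boundary. By Lemma \ref{move}, its interior is symplectomorphic to $\{m_1<0\}=\Int X$.

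The rest of this section contains the proof of Proposition \ref{step}.

\medskip
\noindent\textbf{Step 1.} We first describe $F$ near the set where it must be changed. Put
$$
q_s(z)=Q(z,x_k(z)+s),\qquad\text{so that}\qquad F(z)=q_{E(z)_+}(z).
$$
Let $C$ be the set of points of $\Sigma$ at which (T1) fails. It is compact. At $z\in C$ condition (T2) holds with $I=J(z)$. Hence, for small $|s|$, the function $q_s$ is smooth and $T_{J(z)}$-invariant near the leaf through $z$, and there $dq_s\notin\Vv_{J(z)}$. By compactness there are $s_0>0$ and a saturated open neighborhood $O\subset Z_k\cap\{|E|<s_0\}$ of $C$ such that, for $|s|\le s_0$,
\begin{equation}\label{regular}
q_s \text{ is a symmetric family on } O,\quad\text{and}\quad dq_s(z)\notin\Vv_{J(z)} \text{ for all } z\in O.
\end{equation}
After shrinking $O$ we may assume, by Lemma \ref{sym}(1), that $q_s|_O$ extends to a symmetric family with compact support in $Z_k$. Let $\varphi_s^u$ denote the flow of this extension, and write $q=q_0$.

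\medskip
\noindent\textbf{Step 2.} Next we construct a flow box for $X_q$, possibly disconnected, which meets every trajectory through $C$. Call a compact saturated set $D\subset O$ a \emph{section} if there is a symmetric function $t$ near $D$ with $t|_D=0$ and $X_qt=1$. Compact saturated subsets of sections are sections. So are finite disjoint unions of sections, and images of sections under $\varphi_0^u$ for small $u$.

\begin{Lemma}\label{section}
There is a section $D\subset\{q=0\}$ to which every point of $C$ is joined by a trajectory of $X_q$ in $O$.
\end{Lemma}

\begin{proof}
Let $z\in C$. By \eqref{regular}, $X_q$ is nowhere tangent to the leaf through $z$. By averaging we find a $T_{J(z)}$-invariant function $t_0$ which vanishes on this leaf and satisfies $X_qt_0=1$ along it. The flow time from $\{t_0=0\}$ is then a symmetric function $t$ near the leaf with $X_qt=1$. So some section meets the short trajectories through all points near $z$, and finitely many sections suffice for all of $C$. It remains to make them disjoint.

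Let $D$ and $D'$ be two sections and let $y\in D'$. The set of times $u$ with $\varphi_0^u(y)\in D$ is discrete, so there is an arbitrarily small $u_y$ outside it. Since $D$ is saturated, the whole leaf through $\varphi_0^{u_y}(y)$ misses $D$. Thus $y$ has a compact saturated neighborhood $N_y$ in $D'$ such that $\varphi_0^u(N_y)\cap D=\emptyset$ for all $u$ near $u_y$. Cover $D'$ by finitely many $N_y$ and perturb the corresponding times $u_y$ to be distinct. The sets $\varphi_0^{u_y}(N_y)$ then lie in distinct levels of the function $t$ belonging to $D'$. Together with $D$ they form a section which meets every trajectory through $D\cup D'$. We repeat this finitely many times and intersect the result with $\{q=0\}$.
\end{proof}

Let $D$ be this section, let $t$ be its function, and put $r=q$. As $\{r,t\}=1$, the flows of $r$ and $t$ commute near $D$. For small $\epsilon>0$ they identify a saturated neighborhood of $D$ with
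$$
B=P\times(-4\epsilon,4\epsilon)^2\ni(y,t,r),\qquad X_r=\partial_t,\quad X_t=-\partial_r,
$$
where $P$ is a saturated neighborhood of $D$ in $\{t=r=0\}$. We may assume that $\overline B$ is a compact subset of $O$ and that the coordinates extend to a neighborhood of it. Functions of $y$ commute with $t$ and $r$. By Lemma \ref{sym}(2), $E$ is a function of $y$.

Composing a symmetric bump function with the projection onto $P$, we get a symmetric function $\rho=\rho(y)\in[0,1]$ which has compact support in $P$ and equals $1$ near $D$. The open set
$$
B_0=\{(y,t,r)\in B\colon \epsilon<t<2\epsilon,\ \rho\equiv1 \text{ near } y\}
$$
is saturated, and every point of $C$ is joined to it by a trajectory of $X_q$ in $O$.

\medskip
\noindent\textbf{Step 3.} Our first move pushes the kink of $F$ into $B_0$. By Lemma \ref{sym}(1) we can choose finitely many compactly supported symmetric functions $w_l$ with $\sum w_l=1$ near $C$, times $u_l$, and $s_1\in(0,s_0)$ with the following property. For $|s|\le s_1$ the flow $\varphi_s^u$ carries $\supp w_l$ into $B_0$ in time $u_l$ without leaving $O$. Set
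$$
K_s=\sum_l\int_0^{u_l}(w_l\,\partial_sq_s)\circ\varphi_s^{-u}\,du.
$$
This is a symmetric family supported in a compact subset of $O$, and
$$
X_{q_s}K_s=\sum_l\Big(w_l\,\partial_sq_s-(w_l\,\partial_sq_s)\circ\varphi_s^{-u_l}\Big).
$$
Let $\psi_s$ be the isotopy generated by $K_s$, with $\psi_0=\mathrm{id}$. Near $\Sigma\times\{0\}$ we have
\begin{equation}\label{moser}
\frac{d}{ds}(q_s\circ\psi_s)=\Big(\big(1-\textstyle\sum w_l\big)\partial_sq_s+\sum(w_l\,\partial_sq_s)\circ\varphi_s^{-u_l}\Big)\circ\psi_s.
\end{equation}
The first term in the parentheses vanishes near $\Sigma\times\{0\}$. At points of $C$ this is because $\sum w_l=1$, and at the other points it follows from (T1). The second term is supported in a compact subset of $B_0$. Therefore
\begin{equation}\label{constant}
q_s\circ\psi_s=q \quad\text{near } (\Sigma\setminus B_0)\times\{0\}.
\end{equation}

Choose a continuous function $c\colon\R\to[0,s_1]$ which is supported in $[0,s_1]$, is smooth away from $0$, and equals $s_+$ for $s\le s_1/2$. Define
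$$
R(z,s)=q_{s_+}\big(\psi_{c(s)}(z)\big),\qquad F_1(z)=R(z,E(z)).
$$
Since $\psi_s$ preserves $E$, the map $z\mapsto\psi_{c(E(z))}(z)$ takes zeros of $F_1$ to zeros of $F$. It is the identity on $\{E=0\}$. With \eqref{constant}, this shows that $R$ is smooth near $(z,E(z))$ for every zero $z$ of $F_1$ outside $\Sigma\cap B_0$.

\begin{Lemma}
The sets $\{F_1<0\}$ and $\{F<0\}$ differ by a move.
\end{Lemma}

\begin{proof}
Let $c_\tau$ be mollifications of $c$ and put $a_\tau=c_\tau\circ E_\tau$. Let $\Psi_\tau$ be the time-one map of the symmetric Hamiltonian
$$
H_u(z)=a_\tau(z)\,K_{ua_\tau(z)}(z),\qquad u\in[0,1].
$$
Its flow preserves $E$. Its vector field is $aX_{K_{ua}}$, evaluated at $a=a_\tau(z)$, plus a multiple of $X_{a_\tau}$. Consider the symmetric family
$$
f_{u,a,s}=q_s\circ\psi_a\circ\psi_{ua}^{-1},\qquad (u,a,s)\in[0,1]\times[0,s_1]\times[0,s_0].
$$
It satisfies $\partial_uf_{u,a,s}+aX_{K_{ua}}f_{u,a,s}=0$. By Lemma \ref{sym}(3), for large $\tau$ all the functions $K_s$ and $f_{u,a,s}$ commute with $a_\tau$ on the compact set which supports the $K_s$. Hence $a_\tau$ has a constant value $a$ along each trajectory $z(u)$, and $f_{u,a,s}(z(u))$ is constant too. Comparing $u=0$ with $u=1$ and taking $s=E(z)_+$ we get
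$$
F(\Psi_\tau(z))=q_{E(z)_+}\big(\psi_{a_\tau(z)}(z)\big),\qquad z\in O.
$$
The right side converges uniformly to $F_1(z)$.
\end{proof}

On $\overline B$ the function $q_s\circ\psi_s$ is $C^1$-close to $r$ for small $s$. So it has the same sign as $r-G(y,t,s)$, for a symmetric family $G$ with $G(y,t,0)=0$. The points of $\overline B$ with $r=E=0$ belong to $\Sigma$. By \eqref{constant} and compactness, there is a $\delta\in(0,s_1/2)$ such that
\begin{equation}\label{support}
G(\cdot,s)=0 \ \text{ on a fixed neighborhood of } \ (\overline B\cap\{|E|\le\delta\})\setminus B_0,\quad\text{for } 0\le s\le\delta.
\end{equation}
We also take $\delta$ so small that $|G|\le\epsilon/8$ for these $s$. In $B'=B\cap\{|E|<\delta\}$ we now have
$$
\{F_1<0\}=\{r<G(y,t,E_+)\}.
$$

\medskip
\noindent\textbf{Step 4.} The second move inserts the plug. Let $\sigma(v)=ve^{-1/v^2}$, with $\sigma(0)=0$. This is a smooth increasing homeomorphism of $\R$ which is flat at $0$ and has positive derivative elsewhere. In particular, \emph{the function $v\mapsto\sigma(v)_+$ is smooth}. Decrease $\delta$ so that $\sigma^{-1}(\delta)\le\epsilon/8$.

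Choose a smooth function $b(t,\rho)\ge0$ on $\R^2$ whose zero set is $[\epsilon,2\epsilon]\times\{1\}$, and set
$$
h(t,\rho,v)=\sigma(v)+b(t,\rho)\,v.
$$
This is strictly increasing in $v$. Let $v=\gamma(t,\rho,s)$ be the solution of $h(t,\rho,v)=s$. The function $\gamma$ is continuous, it is smooth away from $\{b=0\}\times\{0\}$, and $|\gamma|\le|\sigma^{-1}(s)|$. Let $\chi(t,\rho,s)\in[0,1]$ be a cutoff function which equals $1$ near $\{b=0\}\times\{0\}$ and has compact support in $(0,3\epsilon)\times(\frac12,2)\times(-\frac\delta2,\frac\delta2)$. Define
$$
g(t,\rho,s)=(\chi\gamma)(t,\rho,s)-(\chi\gamma)(-t,\rho,s).
$$
Then $g$ is continuous, odd in $t$, and bounded by $\epsilon/8$. Set
$$
\Yy=\{(z,s)\in B'\times(-\delta,\delta)\colon r<G(y,t,s_+)+g(t,\rho,s)\}.
$$
Let $U'$ be the open set which agrees with $\{F_1<0\}$ outside $B'$, and with $\{z\colon(z,E(z))\in\Yy\}$ inside $B'$.

\begin{Lemma}
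The sets $\{F_1<0\}$ and $U'$ differ by a move.
\end{Lemma}

\begin{proof}
In $B'$ the two sets are defined by the functions
$$
f=r-G(y,t,E_+)\qquad\text{and}\qquad f'=f-g(t,\rho,E).
$$
Let $g_\tau$ be mollifications of $g$ which are odd in $t$. Let $\zeta(r)\in[0,1]$ equal $1$ on $[-2\epsilon,2\epsilon]$ and have support in $(-3\epsilon,3\epsilon)$. Consider the symmetric Hamiltonian
$$
H_\tau=-\zeta(r)\int_{-\infty}^t g_\tau(t',\rho,E_\tau)\,dt'.
$$
Because $g_\tau$ is odd, $H_\tau$ is supported in a fixed compact subset of $B'$ for large $\tau$. Let $\Psi_\tau$ be its time-one map, and take $\tau$ so large that $E_\tau$ commutes with $t$, $r$, $\rho$ and all the $G(\cdot,s)$ on this set. The flow preserves $E$, and $\dot r=\zeta(r)g_\tau(t,\rho,E_\tau)$. Thus $r$ changes by at most $\epsilon/8$.

A trajectory which starts in $\{|r|\le\epsilon\}$ stays where $\zeta\equiv1$. There $H_\tau$ is a function of the commuting functions $t,\rho,E_\tau$, so these are conserved. Each of them also commutes with $G(\cdot,s)$. For $t$ this holds because $G$ is independent of $r$. For $\rho$ it holds by \eqref{support}, since $d\rho=0$ on $B_0$. Hence
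$$
f'\circ\Psi_\tau-f=g_\tau(t,\rho,E_\tau)-g(t,\rho,E)\qquad\text{on }\{|r|\le\epsilon\},
$$
and this tends to zero uniformly. On $\{|r|\ge\epsilon\}$ both $f$ and $f'\circ\Psi_\tau$ have the sign of $r$ and absolute value at least $\epsilon/2$. So (M1) and (M2) hold for the truncations of $f$ and $f'$ to the range $[-\epsilon/2,\epsilon/2]$.
\end{proof}

The plug was designed to make the following statement true.

\begin{Lemma}\label{smooth}
There is a continuous function $S$ on $B'\times(-\delta,\delta)$, constant on leaves, which has the same sign as $r-G(y,t,s_+)-g(t,\rho,s)$ and is smooth and symmetric near its zero set. At each zero $(z,s)$ of $S$,
\begin{equation}\label{alternative}
\text{either}\quad d_zS\notin\Vv_{J(z)},\qquad\text{or}\quad d_zS=0 \ \text{ and } \ \partial_sS\ne0.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\Nn_\pm=\{b(\pm t,\rho)=0,\ r=0,\ s=0\}$. Near every zero outside $\Nn_+\cup\Nn_-$, the function $r-G(y,t,s_+)-g$ is itself smooth and symmetric, by \eqref{support}. Its derivative along $X_t$ is $-1$, while the elements of $\Vv_{J(z)}$ vanish on $X_t$ because $t$ is symmetric. This gives the first alternative.

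Near $\Nn_-$ we have $G=0$, and $\Yy$ is given by $r<-\gamma(-t,\rho,s)$. Equivalently,
\begin{equation}\label{minus}
s-h(-t,\rho,-r)<0.
\end{equation}

Near $\Nn_+$, consider the map
$$
v\mapsto v+G(y,t,\sigma(v)_+).
$$
It is smooth in $(y,t,v)$, and at $v=0$ it has value $0$ and derivative $1$. So for small $|r|$ the equation $r=v+G(y,t,\sigma(v)_+)$ has a unique small solution $v=v(z)$, which is smooth and symmetric. We claim that near $\Nn_+$ the set $\Yy$ is given by
\begin{equation}\label{plus}
h(t,\rho,v(z))-s<0.
\end{equation}
Near a point outside $B_0$ we have $G=0$ and $v(z)=r$, so \eqref{plus} says that $r<\gamma$, as required. In $B_0$ we have $b=0$ and $\gamma=\sigma^{-1}(s)$. There $\Yy$ is given by $r<\gamma+G(y,t,\sigma(\gamma)_+)$. By monotonicity this is equivalent to $v(z)<\gamma$, and hence to $\sigma(v(z))<s$. This proves the claim. The same equivalences hold with equalities in place of inequalities.

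The left sides of \eqref{minus} and \eqref{plus} are smooth and symmetric. Since $dh=0$ wherever $b=0$ and $v=0$, their differentials along $\Nn_-$ and $\Nn_+$ are $ds$ and $-ds$. This gives the second alternative.

Thus $\Yy$ has smooth boundary, and we have three local defining functions for it. On the overlaps their differentials are positive multiples of one another along the boundary. We obtain $S$ by patching them with a partition of unity which depends only on $(t,\rho,r,s)$.
\end{proof}

\medskip
\noindent\textbf{Step 5.} It remains to find a $(k+1)$-tame function which defines $U'$. The set
$$
L=\{(z,E(z))\colon z\in B',\ |r|\le\epsilon,\ (|t|,\rho,E(z))\in\supp\chi\}
$$
is compact. Let $\theta\in[0,1]$ be a symmetric cutoff function which has compact support in $B'\times(-\delta,\delta)$ and equals $1$ near $L$. Set
$$
R'=\theta S+(1-\theta)R,\qquad Q'(z,s)=R'(z,s-x_k(z)),
$$
and
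$$
F'(z)=Q'(z,m_{k+1}(z))=R'(z,E(z)).
$$
Suppose that $z\in B'$ and $(z,E(z))\notin L$. If $|r|>\epsilon$, then $R$ and $S$ both have the sign of $r$ at this point. Otherwise $g=0$ nearby, so $R$ and $S$ have the same sign there. If they vanish at the point, then both are smooth near it and their differentials are positive multiples of each other. It follows that $\{F'<0\}=U'$. Clearly $F'=F$ outside a compact subset of $O$.

Let $z$ be a zero of $F'$, and put $I=I_{k+1}(z)$.

Suppose first that $z\in O$. Then $F'$ vanishes on the leaf through $z$, and $R'$ is smooth and symmetric near the product of this leaf with $\{E(z)\}$. Hence $Q'$ has the invariance required in (T2). Moreover, $R'$ satisfies \eqref{alternative} at $(z,E(z))$. On $\supp\theta$ this follows from Lemma \ref{smooth}. Elsewhere $R'=R$, and the first alternative holds by \eqref{regular} and Lemma \ref{sym}(2). For $i\in I$, the differential of $Q'(\cdot,x_i(\cdot))$ at $z$ is
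$$
d_zR'+\partial_sR'\,(dx_i-dx_k).
$$
In the first alternative it does not lie in $\Vv_{J(z)}$, which contains $\Vv_I$. In the second it is a nonzero multiple of $dx_i-dx_k$, which is not in $\Vv_I$ by (X2). So (T2) holds.

Suppose now that $z\notin O$. Then $R'(\cdot,s)=q_{s_+}$ near $z$, and there are three cases.
\begin{itemize}
\item If $E(z)<0$, then locally $Q'(\cdot,s)=q=F$. Both (T1) and (T2) for $F$ imply that $dF(z)\ne0$. So $Q'$ satisfies (T1).
\item If $E(z)=0$, then $z\in\Sigma\setminus C$. So (T1) holds for $Q$, and hence for $Q'$.
\item If $E(z)>0$, then $m_{k+1}=m_k$ near $z$, $I=I_k(z)$, and $Q'=Q$ near $(z,m_k(z))$. So (T1) passes from $Q$ to $Q'$. If (T2) holds for $Q$, then the orbit $T_I\cdot z$ misses the saturated set $O$. Thus $Q'=Q$ near $(T_I\cdot z)\times\{m_k(z)\}$, and (T2) passes to $Q'$ as well.
\end{itemize}
Therefore $F'$ is $(k+1)$-tame. This proves Proposition \ref{step} and Theorem \ref{corners}. \qed

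\section{The Proof of Theorem \ref{toric}}

We treat one corner $p$ at a time. The two arcs leave $p$ in different directions, so some affine function $\ell_1$ with integral linear part and $\ell_1(p)=0$ has positive derivative along one arc and negative derivative along the other. Choose a second affine function $\ell_2$ with integral linear part, independent of $\ell_1$ and vanishing at $p$. After changing its sign if necessary, we can write $\Omega$ in a small open neighborhood $V\subset\R^2_{>0}$ of $p$ as
$$
\{\ell_1\le0,\ \ell_2\le\phi_-(\ell_1)\}\cup\{\ell_1\ge0,\ \ell_2\le\phi_+(\ell_1)\}.
$$
Here $\phi_\pm$ are smooth functions on $\R$ which vanish at $0$.

Let $Z=\mu^{-1}(V)$ and regard the $\ell_i$ as functions on $Z$. Then $x_1=\ell_2$ and $x_2=\ell_1+\ell_2$ satisfy the assumptions of Section \ref{setting}, and we may take $\eta$ larger than the suprema of $|x_1|$ and $|x_2|$. For $k=1$ we have $E=\ell_1$. Set
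$$
Q(z,s)=\ell_2-\phi_-(\ell_1)-(\phi_+-\phi_-)(s-x_1),\qquad F=Q(\cdot,m_1(\cdot)).
$$
Then $\{F<0\}=Z\cap\Int X$. The function $Q$ is invariant under the full torus, and the differential of $Q(\cdot,x_i(\cdot))$ equals $d\ell_2$ modulo $d\ell_1$. So (T2) holds at every zero of $F$, and $F$ is $1$-tame. The set $\Sigma$ is the torus $\mu^{-1}(p)$, which is compact.

Proposition \ref{step} now yields a $2$-tame function $F'$, whose zero set is a smooth hypersurface. The two moves have compact support in $Z$, so they are also moves of the whole open domain in $\C^2$. We do this at each corner and apply Lemma \ref{move}. \qed

\section{The Proof of Theorem \ref{contact}}

We use the following known results.

\begin{enumerate}
\item[(F1)] (\cite{hu}) The ECH capacities $c_k$ are monotone under symplectic embeddings and scale linearly with the symplectic form. They satisfy
$$
c_k(P(a,b))=\min\{aj+bl\colon j,l\in\Z_{\ge0},\ (j+1)(l+1)\ge k+1\}.
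$$
For a Liouville domain with boundary $S^3$, the number $c_k$ is the spectral invariant of a nonzero class $\zeta_k$ in the embedded contact homology of the boundary, and $U\zeta_{k+1}=\zeta_k$.

\item[(F2)] (\cite{cm}) Consider a closed connected contact three-manifold. If a class $\zeta$ with $U\zeta\ne0$ has the same spectral invariant as $U\zeta$, then all Reeb orbits are closed.

\item[(F3)] (\cite{cm,gl}) A contact form on $S^3$ all of whose Reeb orbits are closed is strictly contactomorphic to the boundary of an ellipsoid.

\item[(F4)] (\cite{gr}, \cite[Theorem 9.4.2]{ms}) A four-dimensional Liouville domain whose boundary is strictly contactomorphic to that of an ellipsoid is symplectomorphic to this ellipsoid.

\item[(F5)] (\cite{gh}) The Gutt--Hutchings capacities of star-shaped domains are monotone under symplectic embeddings and scale linearly with the symplectic form. The $k$th capacity of $P(a,b)$ is $k\min(a,b)$. That of the ellipsoid $E(a',b')$ is the $k$th term in the nondecreasing list of the positive multiples of $a'$ and of $b'$.
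\end{enumerate}

Suppose that $(W,\omega)$ has boundary of contact type and interior symplectomorphic to $P(a,b)$. Then $W$ is contractible. Since $\R^4$ is connected and simply connected at infinity, $\partial W$ is connected and simply connected. Hence $\partial W\cong S^3$, by Perelman's theorem. The contact form on $\partial W$ therefore extends to a primitive of $\omega$, and by Stokes' theorem the associated Liouville vector field points outward. So $W$ is a Liouville domain. Its Liouville flow embeds $(W,e^{-\epsilon}\omega)$ into $\Int W$ for every $\epsilon>0$. By (F1), it follows that $c_k(W)=c_k(P(a,b))$ for all $k$.

We claim that $c_{p-1}(W)=c_p(W)$ for every large prime $p$. Let $(j,l)$ realize the minimum in (F1) for $k=p-1$. If $(j+1)(l+1)=p$, then one of $j,l$ equals $p-1$, and so $c_{p-1}\ge(p-1)\min(a,b)$. This is impossible for large $p$, since $c_k\le(a+b)\sqrt{k+1}$. Hence $(j+1)(l+1)\ge p+1$, and the claim follows.

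By (F1) and (F2), all Reeb orbits on $\partial W$ are closed. By (F3) and (F4), $W$ is symplectomorphic to an ellipsoid $E(a',b')$. This ellipsoid then has the same Gutt--Hutchings capacities as $P(a,b)$. By (F5), the case $k=1$ gives $\min(a',b')=\min(a,b)$. But for large $k$ the $k$th capacity of the ellipsoid is strictly smaller than $k\min(a',b')$. This contradiction proves the theorem. \qed

\end{document}
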